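\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Polygons and finiteness of the Hofer-Zehnder capacity]{Polygons, linking, and finiteness of the Hofer-Zehnder capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers, Frauenfelder and Oancea used symplectic homology with local coefficients to show that the $\pi_1$-sensitive Hofer-Zehnder capacity of $D^*M$ is finite under a topological condition on the closed manifold $M$. The condition holds, for instance, when the Hurewicz map is nonzero on $\pi_2(M)$. We give an elementary proof of their theorem in full generality. It is a linking argument for one explicit function on a finite dimensional manifold, and it uses no Floer theory, local coefficients or spectral sequences.
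\end{abstract}

\maketitle

\section*{Introduction}

The Hofer-Zehnder capacity measures how large a Hamiltonian can be without having a fast periodic orbit. When it is finite, almost all compact regular energy levels carry periodic orbits~\cite[Chapter~4]{HZ}. Its $\pi_1$-sensitive version $c^0_{HZ}$, recalled in~\S\ref{sec:ham}, counts only contractible orbits. For the unit disk cotangent bundle $D^*M$ of a closed Riemannian manifold, finiteness of $c^0_{HZ}$ depends on the topology of $M$. It fails for tori, for example.

Let $M$ be closed and connected, let $G=\pi_1(M)$, and let $M\to BG$ classify the universal cover. In the terminology of Albers, Frauenfelder and Oancea~\cite{AFO}, \emph{condition~(C)} asks for a prime $\ell$ for which at least one of the following is true:
\begin{enumerate}
\item $H^2(BG;\Z/\ell)\to H^2(M;\Z/\ell)$ fails to be onto;
\item $H^3(BG;\Z/\ell)\to H^3(M;\Z/\ell)$ has a nonzero kernel.
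\end{enumerate}
The purpose of this paper is to give a simple proof of their main result.

\medskip
\noindent{\bf Theorem} (Albers-Frauenfelder-Oancea){\bf .} {\it If the closed connected manifold $M$ satisfies condition~(C), then $c^0_{HZ}(D^*M)<\infty$.}
\medskip

The proof in~\cite{AFO} constructs a local system for which the homology of the space of contractible loops vanishes. It transfers this to symplectic homology by the twisted Viterbo isomorphism~\cite{Abouzaid}, and concludes by a twisted version of an inequality of Irie~\cite{Irie}. Finiteness has since been proved for rationally inessential manifolds by Frauenfelder and Pajitnov~\cite{FP}, and for manifolds abundant with $2$-spheres by Barraud, Damian, Humili\`ere and Oancea~\cite{BDHO}. Explicit bounds for Riemannian $2$-spheres are due to Bimmermann and Sohn~\cite{BS}. All these arguments rest on Floer homology or holomorphic curves. To our knowledge the theorem has not been proved before without them.

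We replace loops by polygons with $N$ vertices on $M\subset\R^k$, and the action functional by the sum
$$
S=\sum_j\la p_j,q_{j+1}-q_j\ra-\frac1N\sum_j K(q_j,p_j).
$$
The proof has two independent halves. In~\S\ref{sec:top} we show that, under condition~(C), the space of polygons has a finite cover in which two disjoint lifts of the constant polygons are homologous. The homology runs through polygons of speed at most $a$, with $a$ independent of $N$. In~\S\ref{sec:action} we show that, if $c^0_{HZ}(D^*M)>4a$, a small disk transverse to the constant polygons can be stretched, without meeting them again, until its boundary avoids all polygons of speed at most $a$. A lift of this disk meets one of the two homologous cycles once and misses the other, which is impossible.

Several ideas are borrowed. The topological input, Proposition~\ref{prop:deck}, is a covering space form of the vanishing theorem for loop space homology in~\cite{AFO}. There the use of concatenation of loops is credited to Seidel, and the first use of twisted coefficients to make symplectic homology vanish to Ritter~\cite{Ritter}. Extending the Hamiltonian and linking at its flat extremum is the method of Hofer and Zehnder in $\R^{2n}$~\cite[Chapter~3]{HZ}. Variational arguments in cotangent bundles, for hypersurfaces enclosing the zero section, are due to Hofer and Viterbo~\cite{HV} and were simplified by Asselle and Starostka~\cite{AS}. Closest to our method are the finite dimensional reductions of Viterbo~\cite{Viterbo} and Kragh~\cite{Kragh}, which descend from Chaperon's broken geodesics~\cite{Chaperon}. Viterbo used his to prove the Weinstein conjecture over simply connected manifolds. Our cut-off in Lemma~\ref{lem:flow} is modeled on Kragh's pseudo-gradient, and the weight used there is Cerami's~\cite{Cerami}. No theorem from these works is needed below. Since we only move a single disk, we do not have to compute a Conley index or to match critical points exactly with orbits.

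\medskip
\noindent{\bf Convention.} Throughout, $M$ is a closed connected manifold of dimension $n$. Homology has rational coefficients unless others are indicated. The letter $C$ denotes positive constants which may change from line to line and never depend on $N$.

\section{Capped loops and polygons}\label{sec:top}

\subsection{Condition (C) and the second homotopy group}

\begin{lemma}\label{lem:chi}
Condition~(C) holds if and only if there are a prime $\ell$ and a nonzero $\pi_1(M)$-invariant homomorphism $\chi:\pi_2(M)\to\Z/\ell$.
\end{lemma}

\begin{proof}
Build $BG$ from $M$ by attaching cells of dimension at least $3$. By the exact sequence of the pair, (i) or (ii) holds exactly when $H^3(BG,M;\Z/\ell)\neq0$. The pair is $2$-connected, so this group is $\Hom(H_3(BG,M;\Z),\Z/\ell)$. By the relative Hurewicz theorem~\cite[Theorem~4.37]{Hatcher}, $H_3(BG,M;\Z)$ is the quotient of $\pi_3(BG,M)\cong\pi_2(M)$ obtained by making the action of $\pi_1(M)$ trivial.
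\end{proof}

\noindent{\bf Remark.} If the Hurewicz map $\pi_2(M)\to H_2(M;\Z)$ is nonzero, its image is a nonzero finitely generated abelian group. It therefore maps onto some $\Z/\ell$, and condition~(C) holds.

\subsection{Capped loops}

Fix $\chi$ as in Lemma~\ref{lem:chi}. Being invariant, it is defined on free homotopy classes of spheres. Let $L$ be the space of continuous contractible loops $\gamma:\R/\Z\to M$ with the uniform topology. Let $\hat L$ consist of such loops together with a capping disk, where two caps of the same loop are identified if $\chi$ vanishes on the sphere they form. Then $\hat L\to L$ is a regular $\ell$-fold covering. Its deck group is generated by the map $\tau$ which attaches to the cap a sphere with $\chi=1$. The constant loops with constant caps form a copy $M_0\subset\hat L$ of $M$, and $M_1=\tau(M_0)$ is a second copy, disjoint from the first.

\begin{proposition}\label{prop:deck}
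The map $\tau$ acts as the identity on $H_*(\hat L)$.
\end{proposition}

\begin{proof}
For $U\subset M$ open, let $\hat L_U\subset\hat L$ be the $\tau$-invariant open set where $\gamma(0)\in U$.

Let $V$ be a coordinate ball. Take a sphere with $\chi=1$ based at its center, and drag the base point along radii. This gives a continuous family of spheres based at the points $x\in V$. View the sphere at $x$ as a path $(s_{x,t})_{t\in[0,1]}$ of loops based at $x$, beginning and ending at the constant loop. Now deform a loop $\gamma$ with $x=\gamma(0)\in V$ as follows: reparametrize it to the concatenation $\gamma\cdot s_{x,0}$, follow $\gamma\cdot s_{x,t}$, and undo the reparametrization. This homotopy fixes $\gamma(0)$, and its lift to $\hat L_V$ attaches the sphere to the cap. Hence $\tau$ is homotopic to the identity on $\hat L_{V'}$ for every open $V'\subset V$.

We claim that $(\tau_*-1)^i=0$ on $H_*(\hat L_U)$ if $U$ is a union of $i$ coordinate balls. The case $i=1$ has just been shown. For the inductive step, add a ball $V$ and consider the Mayer-Vietoris sequence
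$$
H_*(\hat L_U)\oplus H_*(\hat L_V)\longrightarrow H_*(\hat L_{U\cup V})\longrightarrow H_{*-1}(\hat L_{U\cap V}).
$$
The last term is annihilated by $\tau_*-1$ and the first by $(\tau_*-1)^i$, so the middle one is annihilated by $(\tau_*-1)^{i+1}$.

Since $M$ is compact, $\tau_*$ is unipotent on $H_*(\hat L)$. A unipotent map of finite order on a rational vector space is the identity.
\end{proof}

\subsection{Polygons}\label{sec:polygons}

Embed $M$ in some $\R^k$, and let $P_q$ be the orthogonal projection onto $T_qM$. For all $q,q'\in M$ we have
\begin{equation}\label{eq:geom}
\|P_{q'}-P_q\|\le C|q'-q|,\qquad |(1-P_q)(q'-q)|\le C|q'-q|^2 .
\end{equation}
Fix $\eps>0$ so small that the nearest point retraction $r$ onto $M$ is smooth on the closed $\eps$-neighborhood of $M$, and that
\begin{equation}\label{eq:chord}
|q'-q|\le 2|P_q(q'-q)|\qquad\text{whenever } |q'-q|<\eps .
\end{equation}
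Two loops $\gamma,\gamma'$ in $M$ at uniform distance less than $\eps$ are joined by the canonical homotopy $r((1-t)\gamma+t\gamma')$.

A \emph{polygon} is a tuple $\bq=(q_j)_{j\in\Z/N}\in M^N$ whose sides $v_j=q_{j+1}-q_j$ are all shorter than $\eps$. It determines a loop $\iota(\bq)$ in $M$, the image under $r$ of the piecewise affine loop passing through $q_j$ at time $j/N$. Put
$$
\Lambda_N=\{\bq:\iota(\bq)\text{ is contractible}\},\qquad
\Lambda_N^a=\{\bq\in\Lambda_N: |v_j|\le a/N\text{ for all }j\}.
$$
The set $\Lambda_N$ is open in $M^N$, and $\Lambda_N^a$ is compact once $a/N<\eps$. We identify $M$ with the submanifold of constant polygons.

Given $\chi$, pull back the covering $\hat L\to L$ by $\iota$. We obtain coverings $\hat\Lambda_N\to\Lambda_N$ and $\hat\Lambda_N^a\to\Lambda_N^a$, and two disjoint lifts $M_0,M_1\subset\hat\Lambda_N^a$ of $M$.

\begin{proposition}\label{prop:homologous}
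Let $M$ be oriented and let $\chi$ be as in Lemma~\ref{lem:chi}. There is $a>0$ such that $[M_0]=[M_1]$ in $H_n(\hat\Lambda^a_N)$ for all large $N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:deck} we have $[M_0]=[M_1]$ in $H_n(\hat L)$. Singular chains have compact support, so the same relation holds in a compact set $\hat Y\subset\hat L$ containing $M_0\cup M_1$. Its image $Y\subset L$ is equicontinuous.

Write $\sigma_N(\gamma)=(\gamma(j/N))_j$. Choose $N_0$ such that, for all $\gamma\in Y$, the loop $\gamma'=\iota(\sigma_{N_0}\gamma)$ is defined and $\eps/2$-close to $\gamma$. The loops $\gamma'$ have a common Lipschitz constant $a$. For all large $N$, therefore, $f(\gamma)=\sigma_N(\gamma')$ defines a continuous map $f:Y\to\Lambda_N^a$ with $\iota(f(\gamma))$ at distance less than $\eps$ from $\gamma$. The canonical homotopy from the inclusion $Y\subset L$ to $\iota\circ f$ fixes the constant loops. Lifting it, we obtain a map $\hat Y\to\hat\Lambda_N^a$ over $f$ which is the identity on $M_0\cup M_1$.
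\end{proof}

\section{The discrete action and its application to the capacity}\label{sec:action}

\subsection{The Hamiltonian}\label{sec:ham}

Call a smooth function $H:D^*M\to[0,\infty)$ \emph{admissible} if it has compact support in the interior, equals its maximum on a nonempty open set, and has no nonconstant contractible orbit $\R/T\Z\to D^*M$ with $0<T\le1$. The capacity $c^0_{HZ}(D^*M)$ is the supremum of $\max H$ over admissible functions. In~\cite{AFO} there is a further restriction on the critical values of $H$, which can only lower the supremum and which we do not need.

If $H$ is admissible on the disk bundle of radius $R$, then $H(q,Rp)/R$ is admissible on the one of radius $1$. Since any two metrics are comparable, finiteness does not depend on the metric. We use the metric induced by $M\subset\R^k$ and identify $T^*M=TM\subset\R^k\times\R^k$.

The next result holds without any topological assumption on $M$.

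\begin{theorem}\label{thm:disk}
Let $a>0$ and suppose that $c^0_{HZ}(D^*M)>4a$. For all large $N$ there is a continuous map $u:D\to\Lambda_N$, defined on the closed disk of dimension $n(N-1)$, such that
\begin{enumerate}
\item $u^{-1}(M)$ is a single interior point, near which $u$ is smooth and transverse to $M$;
\item $u(\partial D)$ is disjoint from $\Lambda_N^a$.
\end{enumerate}
\end{theorem}

To prepare the proof, fix an admissible $H$ with $m=\max H>4a$ and extend it by zero to $TM$. Compactly supported Hamiltonian diffeomorphisms act transitively on the interior of $D^*M$, so we may assume that $H=m$ near a point $(x,0)$ of the zero section. Choose a smooth convex function $h$ on $[0,\infty)$ with $h=0$ on $[0,1]$ and $h(s)=a(s-2)$ for $s\ge3$. By convexity, $h(s)\ge a(s-2)$ and $sh'(s)-h(s)\le2a$ for all $s$. Set
$$
K(q,p)=\frac{(m-H(q,p))^2}{2m}+h(|p|).
$$
Then $K$ vanishes near $(x,0)$, and
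\begin{equation}\label{eq:Klower}
K\ge0,\qquad K\ge a|p|-2a.
\end{equation}
Let $K_q,K_p\in T_qM$ be the horizontal and vertical gradients of $K$ for the Levi-Civita connection. The function $|dK|^2=|K_q|^2+|K_p|^2$ is bounded on $TM$, and Hamilton's equations read
\begin{equation}\label{eq:hamilton}
\dot q=K_p,\qquad P_q\,\dot p=-K_q .
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item Outside $D^*M$ we have $K\ge\la p,K_p\ra$.
\item A contractible $1$-periodic orbit of $K$ which meets $D^*M$ is constant.
\item If $dK(z_*)=0$ and $\eta>0$, then $|dK|^2\le\eta K$ near $z_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There $K-\la p,K_p\ra=m/2+h(|p|)-|p|h'(|p|)\ge m/2-2a>0$.

(ii) The boundary of $D^*M$ consists of rest points, so the orbit stays in $D^*M$. There $X_K=-\lambda X_H$, where $\lambda=(m-H)/m\in[0,1]$ is constant along the orbit. A nonconstant orbit would thus give a nonconstant contractible $\lambda$-periodic orbit of $H$.

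(iii) This is clear if $K(z_*)>0$. If $K(z_*)=0$, then $H$ attains its maximum at $z_*$, so $dH(z_*)=0$. Near $z_*$ we have $|dK|^2=\frac2m|dH|^2K$.
\end{proof}

\subsection{The discrete action}

A point $\bz=(\bq,\bp)$ of the tangent bundle $T\Lambda_N\subset(TM)^N$ is a tuple of points $z_j=(q_j,p_j)\in TM$. Define
$$
S:T\Lambda_N\to\R,\qquad S(\bz)=\sum_j\la p_j,v_j\ra-\frac1N\sum_jK(z_j).
$$
By~\eqref{eq:Klower},
\begin{equation}\label{eq:upper}
S\le0\ \text{ if }\bq\in M,\qquad\qquad S\le2a\ \text{ if }\bq\in\Lambda_N^a .
\end{equation}
Write $P_j=P_{q_j}$. The vertical and horizontal gradients $\nabla_\bp S$ and $\nabla_\bq S$ have the components
\begin{align}
\nabla_{p_j}S&=P_jv_j-\tfrac1NK_p(z_j),\label{eq:gradp}\\
\nabla_{q_j}S&=P_jp_{j-1}-p_j-\tfrac1NK_q(z_j)+R_j,\qquad |R_j|\le C|p_j|\,|v_j|^2.\label{eq:gradq}
\end{align}
Indeed, when $q_j$ moves with velocity $\xi$ and $p_j$ is parallel, the derivative of $p_j$ in $\R^k$ is the normal vector $\mathrm{II}(\xi,p_j)$, where $\mathrm{II}$ is the second fundamental form. Thus $\la R_j,\xi\ra=\la\mathrm{II}(\xi,p_j),(1-P_j)v_j\ra$, and the bound on $R_j$ follows from~\eqref{eq:geom}.

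We first bound the points at which the gradient is small.

\begin{lemma}\label{lem:bounds}
There is $b>0$ such that the following holds for all large $N$. Let $\bz\in T\Lambda_N$ satisfy $|\nabla_\bp S|\le1/N$.
\begin{enumerate}
\item We have $\bq\in\Lambda_N^b$.
\item If moreover $|\nabla_\bq S|\le1/N$ and $\la\bp,\nabla_\bp S\ra<S(\bz)$, then $\min_j|p_j|\le1$ and $\max_j|p_j|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $dK$ is bounded, \eqref{eq:chord} and~\eqref{eq:gradp} give $|v_j|\le C/N$. This proves~(i). For~(ii), equation~\eqref{eq:gradp} gives
$$
\la\bp,\nabla_\bp S\ra-S(\bz)=\frac1N\sum_j\big(K(z_j)-\la p_j,K_p(z_j)\ra\big).
$$
The left side is negative, so by Lemma~\ref{lem:K}(i) there is an index $i$ with $|p_i|\le1$. Put $\mu=\max_j|p_j|$. By~\eqref{eq:gradq},
$$
|p_j|\le|p_{j-1}|+C/N+C\mu/N^2 .
$$
Going around the polygon from $i$ yields $\mu\le1+C+C\mu/N$, which bounds $\mu$ for large $N$.
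\end{proof}

\begin{proposition}\label{prop:nocrit}
For all large $N$, the function $S$ has no positive critical value.
\end{proposition}

\begin{proof}
Suppose that there are critical points $\bz$ with $S(\bz)>0$ for a sequence $N\to\infty$. Both parts of Lemma~\ref{lem:bounds} apply to them. In particular $|R_j|\le C|v_j|^2\le C/N^2$, and
\begin{equation}\label{eq:euler}
P_j(q_{j+1}-q_j)=\tfrac1NK_p(z_j),\qquad P_j(p_j-p_{j-1})=-\tfrac1NK_q(z_j)+R_j .
\end{equation}
By~\eqref{eq:chord} we get $|v_j|\le\frac2N|dK(z_j)|$, and hence also $|R_j|\le\frac CN|dK(z_j)|$. The component of $p_j-p_{j-1}$ normal to $T_{q_j}M$ is $(P_j-P_{j-1})p_{j-1}$, of length at most $C|v_{j-1}|$. Therefore
\begin{equation}\label{eq:step}
|z_j-z_{j-1}|\le\frac CN\big(|dK(z_j)|+|dK(z_{j-1})|\big).
\end{equation}

The piecewise affine loops in $\R^{2k}$ passing through $z_j$ at time $j/N$ are thus uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz loop $z=(q,p)$ in $TM$, and the derivatives converge weakly in $L^2$. Multiply~\eqref{eq:euler} by $N$. The step functions with values $P_j$, $K_p(z_j)$, $K_q(z_j)$ converge uniformly and $NR_j\to0$, so $z$ solves~\eqref{eq:hamilton} almost everywhere. Hence $z$ is a $1$-periodic orbit of $K$. It is contractible because $q$ is the uniform limit of the loops $\iota(\bq)$, and it meets $D^*M$ because $\min_j|p_j|\le1$. By Lemma~\ref{lem:K}(ii), it is constant, equal to a critical point $z_*$ of $K$.

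Using $\sum_jv_j=0$, then~\eqref{eq:step} and the Cauchy-Schwarz inequality, we find
$$
\sum_j\la p_j,v_j\ra=\sum_j\la p_j-p_0,v_j\ra\le\Big(\sum_j|z_j-z_{j-1}|\Big)^2\le\frac CN\sum_j|dK(z_j)|^2 .
$$
All the $z_j$ approach $z_*$ uniformly. By Lemma~\ref{lem:K}(iii), the right side is eventually at most $\frac1N\sum_jK(z_j)$. This says that $S(\bz)\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flow}
For all large $N$ there is a smooth vector field $X$ on $\{S>0\}$ with $dS(X)=1$ whose flow exists for all positive times.
\end{lemma}

\begin{proof}
Fix $N>b/\eps$ so large that Lemma~\ref{lem:bounds} and Proposition~\ref{prop:nocrit} apply. Choose a smooth compactly supported function $\rho:\Lambda_N\to[0,1]$ equal to $1$ on $\Lambda_N^b$, and put
$$
\Phi=\rho(\bq)\,|\nabla_\bq S|^2+(1+|\bp|^2)\,|\nabla_\bp S|^2 .
$$
We claim that $\Phi$ has a positive lower bound on $\{S\ge\delta\}$ for every $\delta>0$. Otherwise $\Phi\to0$ along a sequence in this set, so that $\nabla_\bp S\to0$ and $\la\bp,\nabla_\bp S\ra\to0$. By Lemma~\ref{lem:bounds}(i) we eventually have $\bq\in\Lambda_N^b$. There $\rho=1$, so $\nabla_\bq S\to0$ as well. By Lemma~\ref{lem:bounds}(ii) the sequence then stays in a compact subset of $T\Lambda_N$. A limit point is a critical point with $S\ge\delta$, contrary to Proposition~\ref{prop:nocrit}.

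Let $X$ have horizontal part $\rho\,\nabla_\bq S/\Phi$ and vertical part $(1+|\bp|^2)\nabla_\bp S/\Phi$. Then $dS(X)=1$, so $\Phi$ is bounded away from zero along each forward trajectory. The vertical part has length at most $(1+|\bp|^2)^{1/2}\,\Phi^{-1/2}$, so $|\bp|$ grows at most exponentially. The polygon $\bq$ moves only within the support of $\rho$. Hence the trajectory stays in a compact subset of $\{S>0\}$ on bounded time intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Let $N$ be as in Lemma~\ref{lem:flow}, and let $B\subset M$ be a small closed ball centered at $x$. The cell $\Delta=\{x\}\times B^{N-1}\subset\Lambda_N$ has dimension $n(N-1)$. It meets $M$ only at $(x,\dots,x)$, and does so transversally. Lift $\Delta$ to $T\Lambda_N$ by setting $p_j=P_jv_j$. If $B$ is small enough, then $K(z_j)=0$ for all $j$ on this lift, so that
$$
S=\sum_j|P_jv_j|^2\ge\frac14\sum_j|v_j|^2 .
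$$
In particular $S>0$ on the lift of $\partial\Delta$. Move this lifted sphere by the flow of $X$ for time $2a$, and project to $\Lambda_N$. Attaching the resulting cylinder to $\Delta$ gives a map
$$
u:D=\Delta\cup\big(\partial\Delta\times[0,2a]\big)\longrightarrow\Lambda_N .
$$
We have $S>0$ throughout the motion and $S>2a$ at its end. By~\eqref{eq:upper}, the cylinder avoids $M$ and $u(\partial D)$ avoids $\Lambda_N^a$.
\end{proof}

\subsection{Finiteness of the capacity}

\begin{proof}[Proof of the Theorem in the Introduction]
Let $\chi$ be given by Lemma~\ref{lem:chi}. We may assume that $M$ is oriented. Indeed, $\chi$ is also a nonzero invariant homomorphism for the orientation cover, and an admissible function lifts to an admissible function on the disk bundle of that cover.

Let $a$ be given by Proposition~\ref{prop:homologous}. Suppose that $c^0_{HZ}(D^*M)>4a$, and take $N$ so large that both Proposition~\ref{prop:homologous} and Theorem~\ref{thm:disk} apply. Lift the disk $u$ to a map $\hat u:D\to\hat\Lambda_N$ so that its only point over $M$ lies in $M_0$. In the oriented $nN$-manifold $\hat\Lambda_N$ we then have the intersection numbers
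$$
\hat u\cdot M_0=\pm1,\qquad\hat u\cdot M_1=0 .
$$
But $M_0-M_1$ bounds a rational chain in $\hat\Lambda_N^a$, which is disjoint from $\hat u(\partial D)$. The two numbers must therefore be equal. This contradiction shows that $c^0_{HZ}(D^*M)\le4a$.
\end{proof}

\section{Further directions}

We close with two questions that the proof leaves open.
\begin{enumerate}
\item Condition~(C) served only to exclude the disks of Theorem~\ref{thm:disk}. Can they be excluded, for some $a$ and all large $N$, whenever $M$ is not aspherical? This question is purely topological. A positive answer would give finiteness of $c^0_{HZ}(D^*M)$ for all such $M$, and hence the almost existence property conjectured in~\cite{BDHO}.
\item We have not tried to optimize the bound $4a$. It would be interesting to recover the sharp bounds of~\cite{BS} for ellipsoids from the function $S$.
\end{enumerate}

\end{document}
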